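\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Multidegree of hypergeometric $D$-modules\\ for arbitrary matrices and parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\bgr}{bigr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\St}{St}

\newtheorem{prop}{Proposition}[section]
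\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\maketitle

\begin{abstract}
R. Arcadias computed the $(F,V)$-multidegree of the hypergeometric module $M_A(\beta)$ along the origin when $A$ is pointed, the homogenized toric ring is Cohen--Macaulay and $\beta$ is generic. We compute it for every matrix, every parameter and every coordinate subspace. It is an explicit integer combination of polynomials attached to the faces of $A$, which are given by mixed volumes. The formula of Arcadias holds exactly when $\beta$ is not rank-jumping. Along the origin, $M_A(\beta)$ always has a nice bifiltration, although the usual one need not be nice. The coefficients of the multidegree can be negative and are not upper semicontinuous in $\beta$, which answers questions of M. Granger and N. Takayama.
\end{abstract}

\section*{Introduction}

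Let $M$ be a holonomic module over the Weyl algebra
\[
D=\C[x_1,\dots,x_n]\langle\partial_1,\dots,\partial_n\rangle,
\]
and let $Y=\{x_j=0,\ j\in J\}$ be a coordinate subspace of codimension $p=|J|$. The order filtration $F$ and the $V$-filtration along $Y$ define a bifiltration of $D$. By applying the theory of E. Miller and B. Sturmfels \cite{MS} to bifiltered free resolutions, R. Arcadias \cite{A1} attached to $M$ a homogeneous polynomial $\cC_{F,V}(M;T_1,T_2)$, its multidegree. This invariant refines the holonomic rank, which is the coefficient of $T_1^n$.

The main computation of \cite{A1} concerns the module $M_A(\beta)$ of I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky \cite{GKZ}, where $A$ is a $d\times n$ integer matrix whose columns generate $\Z^d$ and $\beta\in\C^d$. Suppose that $Y$ is the origin, that $A$ is pointed, that the homogenized toric ring of $A$ is Cohen--Macaulay, and that $\beta$ is generic or $A$ is homogeneous. Then by \cite{A1}, Theorems 5.1 and 5.2, the quotient bifiltration of $M_A(\beta)$ is \emph{nice}, that is, it is the intersection of its $F$- and $V$-filtrations, and
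\begin{equation}\label{eq:arc}
\cC_{F,V}(M_A(\beta);T_1,T_2)=\vol(A)\,T_1^d\,(T_1+T_2)^{n-d}.
\end{equation}
The sequel \cite{A2} asks three questions. Does (\ref{eq:arc}) hold for generic $\beta$ without the Cohen--Macaulay hypothesis (Question 3.1)? Are the coefficients of the multidegree upper semicontinuous in $\beta$ (Question 3.2, raised by N. Takayama)? Are they non-negative (Question 3.3, from an observation of M. Granger)?

Much is known about neighbouring invariants of $M_A(\beta)$ for pointed $A$. L. F. Matusevich, E. Miller and U. Walther \cite{MMW} described the parameters at which the rank exceeds $\vol(A)$. The rank at those parameters was studied by M. Saito \cite{Sai} in the simplex case and by C. Berkesch \cite{Ber} in general. M. Schulze and U. Walther \cite{SW} found the $L$-characteristic cycles when the rank does not jump, and C. Berkesch and M.-C. Fern\'andez-Fern\'andez \cite{BF} treated all parameters by means of a spectral sequence. Recently S. Tan \cite{Tan} proved that the multiplicities in these cycles are upper semicontinuous. However, the passage from $L$-characteristic cycles to the multidegree in \cite{A1} requires niceness. This fails when there are slopes along $Y$, and we shall see that for the quotient bifiltration it can fail even along the origin.

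In this paper we determine the multidegree of $M_A(\beta)$ with no hypothesis on $A$, $\beta$ or $J$. Section 1 shows that the multidegree is additive on holonomic modules, and Section 2 gives a criterion for the existence of a nice bifiltration. In Section 3 we compute the multidegree of certain modules attached to the faces $G$ of $A$. It is
\[
P_G=T_1^{n-p}\sum_{k=0}^{\dim G}\bigl(\vol_k(G)-\vol_{k-1}(G)\bigr)\,T_1^k\,(T_1+T_2)^{p-k},
\]
where the $\vol_k(G)$ are the mixed volumes of the convex hulls of $\{0\}\cup G$ and $\{0\}\cup(G\setminus J)$. Section 4 contains the main result, Theorem \ref{thm:main}:
\[
\cC_{F,V}(M_A(\beta);T_1,T_2)=\sum_{\lambda}c(\lambda)\,P_{G_\lambda}.
\]
Here $\lambda$ runs through the finitely many cosets $\mu+\Z G_\lambda\subset\Z^d$ with $G_\lambda$ a face and $\beta-\mu\in\C G_\lambda$. The integers $c(\lambda)$ are independent of $J$, and are obtained by counting generators of monomial ideals in Stanley--Reisner rings. We deduce that the multidegree equals $P_A$, which along the origin is (\ref{eq:arc}), if and only if $\rank M_A(\beta)=\vol(A)$. So the first question has a positive answer. We also prove that $M_A(\beta)$ always has a nice good bifiltration along the origin.

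Section 5 answers the other two questions in the negative. The coefficients are non-negative if $d\leq2$ or $p\leq1$, and there are counterexamples for every other pair $(d,p)$. Semicontinuity fails already along a hyperplane.

\section{Multidegree for holonomic $D$-modules}

Let $Q$ be a bigraded module of finite type over a $\Z^2$-graded polynomial ring. Its $K$-polynomial $K(Q;T_1,T_2)$ is the alternating sum of the monomials recording the bidegrees of the generators in a finite bigraded free resolution. By \cite{MS}, Chapter 8, it is additive in exact sequences, and $K(Q;1-T_1,1-T_2)$ has no term of total degree less than $\codim Q$. When $\codim Q\geq n$ we write $\cC_n(Q)$ for the part of degree $n$ of this series. On such modules $\cC_n$ is additive, is unchanged by shifts of the grading, and vanishes if $\codim Q>n$. Hence it depends only on the codimension $n$ cycle of $Q$.

For $w\in\Z^n$, filter $D$ by giving the weight $-w_j$ to $x_j$ and $w_j$ to $\partial_j$. The $V$-filtration is the case where $w$ is the indicator vector $\chi$ of $J$. The Rees algebra is isomorphic to $D[\theta]$, graded by these weights and by $\deg\theta=1$. The Rees modules of good filtrations are the graded $D[\theta]$-modules $\cM$ of finite type without $\theta$-torsion. We have $M=\cM/(\theta-1)\cM$ and $\gr^wM=\cM/\theta\cM$.

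We give $\theta$ the $F$-order $0$, so that $\gr^FD[\theta]=B:=\C[x,\xi,\theta]$. For a $D[\theta]$-module $\cM$ of finite type, the dimension of $\gr^F\cM$ for a good $F$-filtration is the Gelfand--Kirillov dimension $\dim\cM$. If $\dim\cM\leq n+1$, let $Z(\cM)$ be the $(n+1)$-dimensional cycle of $\gr^F\cM$. As usual it is independent of the good $F$-filtration and additive. We denote by $[M]$ the class of $M$ in the Grothendieck group of holonomic $D$-modules.

\begin{lemma}\label{lem:rees}
Let $\cM$ be the Rees module of a good $w$-filtration on a holonomic module $M$. Then $\dim\cM\leq n+1$ and $\gr^wM$ is holonomic. Moreover $Z(\cM)$ and $[\gr^wM]$ do not depend on the filtration, and are additive in $M$.
\end{lemma}

\begin{proof}
For the dimension we follow \cite{A2}, Section 4. We have $\cM\subset M[\theta,\theta^{-1}]$. Apply the operators of total degree at most $k$ in $x,\partial,\theta$ to a finite set of generators. The results involve $O(k)$ powers of $\theta$, with coefficients in a subspace of $M$ of dimension $O(k^n)$. Thus $\dim\cM\leq n+1$. Since $\theta\cM\simeq\cM$, we get $Z(\cM/\theta\cM)=0$, so $\gr^wM$ is holonomic.

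Up to a power of $\theta$, two Rees modules are joined by a finite chain of inclusions of the form $\theta\cM\subset\cM'\subset\cM$. For such an inclusion $Z(\theta\cM)\leq Z(\cM')\leq Z(\cM)$, so these cycles are equal. Both $\cM/\theta\cM$ and $\cM'/\theta\cM'$ have the class $[\cM/\cM']+[\cM'/\theta\cM]$. Additivity follows by using induced and quotient filtrations.
\end{proof}

Take $w=\chi$, and bigrade $B$ by
\[
\deg x_j=(0,-\chi_j),\qquad\deg\xi_j=(1,\chi_j),\qquad\deg\theta=(0,1).
\]
A good bifiltration $(F_{f,k}M)$ gives a Rees module $\cR_V(M)$ with a good $F$-filtration. A bifiltered free resolution of $M$ induces a bigraded free resolution of $\gr^F\cR_V(M)$ with the same shifts.

\begin{definition}
The multidegree of a holonomic module $M$ is
\[
\cC_{F,V}(M)=\cC_{F,V}(M;T_1,T_2)=\cC_n(\gr^F\cR_V(M)).
\]
\end{definition}

This is the definition of \cite{A2}. In \cite{A1} the degree retained is the codimension of $\gr^F\cR_V(M)$ over the generic point of $Y$. That codimension is $n$ when $M$ has positive rank, as $M_A(\beta)$ does, since the support then contains $\{\xi=0\}$.

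\begin{prop}\label{prop:add}
$\cC_{F,V}(M)$ is an additive function of $[M]$, and
\[
\cC_{F,V}(M;T_1,0)=(\rank M)\,T_1^n.
\]
\end{prop}

\begin{proof}
The first assertion follows from Lemma \ref{lem:rees}. Setting $T_2=0$ amounts to forgetting the second grading. We may then extend the scalars to $\C(x,\theta)$, which turns $\gr^F\cR_V(M)$ into a graded $\C(x,\theta)[\xi]$-module of length $\rank M$.
\end{proof}

\section{Existence of nice bifiltrations}

A good bifiltration is nice if $F_{f,k}M=F_fM\cap V_kM$ for all $f,k$, where $F_fM=\bigcup_kF_{f,k}M$ and $V_kM=\bigcup_fF_{f,k}M$. By \cite{A1}, Lemma 4.1, this holds if and only if $\theta$ is injective on $Q=\gr^F\cR_V(M)$. We put $\bgr M=Q/\theta Q$.

\begin{prop}\label{prop:nice}
A holonomic module $M$ has a nice good bifiltration if and only if it has a good bifiltration with $\dim\bgr M\leq n$.
\end{prop}

\begin{proof}
The condition is necessary since $\dim Q\leq n+1$. Suppose that it holds. Let $\cR(D)=\bigoplus F_{f,k}(D)h^f\theta^k$ and $\cR=\bigoplus F_{f,k}(M)h^f\theta^k$. The ring $\cR(D)$ is noetherian, $\cR(D)/h\cR(D)=B$, and $\cR/h\cR=Q$. Consider the bigraded right module of finite type
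\[
\cR^*=\Ext^n_{\cR(D)}(\cR,\cR(D)).
\]
As $h$ is injective on $\cR$, we have exact sequences
\begin{gather*}
\Ext^{n-1}_B(Q,B)\to\cR^*\xrightarrow{h}\cR^*\to\Ext^n_B(Q,B),\\
\Ext^{n-1}_B(Q,B/\theta B)\to\Ext^n_B(Q,B)\xrightarrow{\theta}\Ext^n_B(Q,B).
\end{gather*}
The two left-hand terms vanish, because $Q$ has codimension at least $n$ over $B$ and $Q/\theta Q$ has codimension at least $n$ over $B/\theta B$. So $h$ is injective on $\cR^*$ and $\theta$ is injective on $\cR^*/h\cR^*$. A non-zero bihomogeneous element of $\cR^*$ is divisible by only finitely many powers of $h$, so $\theta$ is also injective on $\cR^*$.

Setting $h=\theta=1$ is exact on bigraded modules. Hence $\cR^*$ is the Rees module of a nice good bifiltration on $M^*=\Ext^n_D(M,D)$. The same argument, applied to the right module $M^*$, gives a nice good bifiltration on $M^{**}\simeq M$.
\end{proof}

\section{Hypergeometric modules attached to the faces}

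Let $A$ be a $d\times n$ integer matrix whose columns $a_1,\dots,a_n$ generate $\Z^d$, and let $\beta\in\C^d$. We do not assume that $A$ is pointed. Let $S_A=\C[\N A]=\C[\partial]/I_A$, and let $E=\sum_ja_jx_j\partial_j$ be the vector of the $d$ Euler operators, with symbol $Ax\xi=\sum_ja_jx_j\xi_j$. Then
\[
M_A(\beta)=D/D(I_A,E-\beta).
\]
We grade $D$ by $\Z^d$, with $\deg\partial_j=a_j=-\deg x_j$.

A set of indices is identified with the corresponding family of columns. A \emph{face} $G$ is the set of columns lying on a face of the cone $\R_+A$, and $\dim G=\dim\R G$. The graded primes of $\C[\partial]$ containing $I_A$ are the ideals $I_G=I_A+(\partial_j:j\notin G)$, and $\C[\partial]/I_G=\C[\N G]$. If $G$ is the smallest face containing a set $\sigma$, then $\sum_{j\in\sigma}a_j$ lies in the relative interior of $\R_+G$, and therefore
\begin{equation}\label{eq:face}
\N A+\Z\sigma=\N A+\Z G.
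\end{equation}

\subsection{Euler--Koszul complexes}

For a $\Z^d$-graded $\C[\partial]$-module $N$, the module $D\otimes_{\C[\partial]}N=\C[x]\otimes_\C N$ has $d$ commuting $D$-linear endomorphisms $b=(b_1,\dots,b_d)$, given by
\[
b(P\otimes m)=P\,(E+\deg m)\otimes m.
\]
The Koszul complex $\cK(N)$ of $b-\beta$ is the Euler--Koszul complex of \cite{MMW}. We denote its homology by $\cH_i(N)$. Thus $\cH_0(S_A)=M_A(\beta)$.

The next lemma is the orbit count used in \cite{Ado} and \cite{SW}.

\begin{lemma}\label{lem:dim}
Grade $\C[\xi]$ by $\deg\xi_j=a_j$, and $\C[\xi,\theta]$ by $\deg\xi_j=(a_j,\chi_j)$, $\deg\theta=(0,1)$. Let $Q$ be a graded module of finite type over $\C[\xi]$ (resp.\ $\C[\xi,\theta]$) whose graded pieces have dimension at most $1$. Then $(\C[x]\otimes Q)/(Ax\xi)$ has dimension at most $n$ (resp.\ $n+1$).
\end{lemma}

\begin{proof}
The coordinate ring of a component of $\supp Q$ embeds in a shift of $Q$, so its graded pieces have dimension at most $1$. The component is therefore the closure of an orbit of the grading torus, and $\supp Q$ is a finite union of orbits. On one orbit the set $\sigma=\{j:\xi_j\neq0\}$ is constant. The orbit has dimension at most $\dim\R\sigma$ (resp.\ $\dim\R\sigma+1$), while $Ax\xi=0$ imposes $\dim\R\sigma$ independent linear conditions on $x$.
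\end{proof}

In particular, if $N$ is of finite type with graded pieces of dimension at most $1$, then all $\cH_i(N)$ are holonomic. Indeed $\gr^F\cK(N)$ is the Koszul complex of $Ax\xi$ on $\C[x]\otimes\gr^FN$.

If $\Omega\subset\Z^d$ is a difference of two subsets stable under $\N A$, let $\C\Omega$ be the $S_A$-module with basis $(t^\mu)_{\mu\in\Omega}$, where $\partial_jt^\mu=t^{\mu+a_j}$ if $\mu+a_j\in\Omega$ and $\partial_jt^\mu=0$ otherwise. We need the following form of the vanishing criterion of \cite{MMW} and \cite{SW2}.

\begin{lemma}\label{lem:qdeg}
Let $\C\Omega'$ be a submodule of $\C\Omega$. Suppose that $\Omega'$ meets every subset $\mu+\N G$ of $\Omega$ with $G$ a face and $\beta-\mu\in\C G$. Then $\cK(\C\Omega')\to\cK(\C\Omega)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
A graded submodule of finite type of $\C\Omega/\C\Omega'$ has a finite filtration with quotients $\C[\mu+\N G]$, where $\mu+\N G\subset\Omega\setminus\Omega'$. By hypothesis some linear form $\ell$ vanishes on $G$ but not on $\mu-\beta$. Then $\ell(b-\beta)$ acts on $D\otimes\C[\mu+\N G]$ as a non-zero scalar, so $\cK(\C[\mu+\N G])$ is exact. Passing to the limit, $\cK(\C\Omega/\C\Omega')$ is exact.
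\end{proof}

\begin{definition}
Let $\Lambda(\beta)$ be the set of cosets $\lambda=\mu+\Z G$ with $G$ a face, $\mu\in\Z^d$ and $\beta-\mu\in\C G$. We write $G=G_\lambda$ and $\nabla_\lambda=\cH_0(\C\lambda)$.
\end{definition}

This set is finite and contains $\Z^d$. These cosets occur in \cite{Sai} and \cite{Ber}, and the idea of translating the cone to the parameter, which we use next, comes from \cite{Ber}. Fix a $\Q$-linear projection $\pi:\C\to\Q$, acting coordinatewise on vectors, and put
\[
\rho=\pi(\beta),\qquad\Gamma=\Z^d\cap(\rho+\R_+A),\qquad
\Gamma_A=\{\mu\in\Gamma:\mu\in\N A+\Z G(\mu)\},
\]
where $G(\mu)$ is the smallest face whose cone contains $\mu-\rho$. Both sets are stable under $\N A$. Note that $\lambda\subset\rho+\R G_\lambda$ for $\lambda\in\Lambda(\beta)$.

Let $\lambda\in\Lambda(\beta)$, $G=G_\lambda$ and $g=\dim G$. Choose a basis $\ell_1,\dots,\ell_d$ of the linear forms on $\C^d$ such that the last $d-g$ vanish on $G$. If the degrees of $N$ lie in $\lambda$, then $\ell_i(b-\beta)=0$ on $D\otimes N$ for $i>g$. Hence $\cK(N)=\cK'(N)\otimes\bigwedge\C^{d-g}$, where $\cK'(N)$ is the Koszul complex of the $\ell_i(b-\beta)$ with $i\leq g$. We put $\partial^G=\prod_{j\in G}\partial_j$.

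\begin{lemma}\label{lem:models}
\begin{enumerate}
\item $M_A(\beta)\simeq\cH_0(\C\Gamma_A)$ and $\nabla_\lambda\simeq\cH_0(\C[\Gamma\cap\lambda])$.
\item For some $\mu\in\lambda$, the complex $\cK'(\C[\mu+\N G])$ is a resolution of $\nabla_\lambda$. In particular $\nabla_\lambda$ is holonomic.
\item $\nabla_\lambda$ is a simple $D[1/\partial^G]$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G'$ be a face and $\beta-\mu\in\C G'$. Then $\mu-\rho\in\R G'$, so for large $k$ the point $\mu_k=\mu+k\sum_{j\in G'}a_j$ lies in $\Gamma$ and $G(\mu_k)=G'$. If these points lie in $\Gamma_A$, then $\mu\in\N A+\Z G'$, so $\mu_k\in\N A$ for large $k$. Thus Lemma \ref{lem:qdeg} applies to the inclusions
\[
\Gamma\cap\N A\subset\N A,\qquad\Gamma\cap\N A\subset\Gamma_A,\qquad\Gamma\cap\lambda\subset\lambda.
\]
This proves 1.

The set $\Gamma\cap\lambda=\lambda\cap(\rho+\R_+G)$ is a finite union of translates of $\N G$. So it is contained in $\mu+\N G$ for some $\mu\in\lambda$, and Lemma \ref{lem:qdeg} applies to $\mu+\N G\subset\lambda$ as well. Now filter $\cK'(\C\lambda)$ by the degree in $x$. The graded complex is the Koszul complex over $\C[\Z G][x]$ of the $g$ elements $\sum_{j\in G}\ell_i(a_j)t^{a_j}x_j$. These are independent linear forms with constant coefficients in the variables $t^{a_j}x_j$, so they form a regular sequence. This proves 2, and shows that the graded module of $\nabla_\lambda$ is a domain of dimension $n$.

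Finally, $D[1/\partial^G]$ is the ring of differential operators on the open subset $\{\partial^G\neq0\}$ of $\operatorname{Spec}\C[\partial]$, and the degree in $x$ is its order filtration. Over this ring the characteristic cycle of $\nabla_\lambda$ is irreducible, of dimension $n$ and of multiplicity one. This proves 3.
\end{proof}

\subsection{The multidegree of a face}

For a set $\sigma$ of columns, let $\Delta_\sigma$ be the convex hull of $\{0\}\cup\sigma$. If $G$ is a face of dimension $g$, normalize the volume on $\R G$ so that a fundamental domain of $\Z G$ has volume $g!$. We define the mixed volumes $\vol_k(G)$ by
\[
\vol(v\Delta_G+s\Delta_{G\setminus J})=\sum_{k=0}^g\binom gk\vol_k(G)\,v^ks^{g-k}\qquad(v,s\geq0),
\]
and $\vol_{-1}(G)=0$. Thus $\vol_g(G)$ is the volume $\vol(G)$ of $\Delta_G$, and $\vol_0(G)$ is that of $\Delta_{G\setminus J}$. Both are $1$ if $g=0$. From now on we write $U=T_1+T_2$, and
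\begin{equation}\label{eq:PG}
P_G=T_1^{n-p}\sum_{k=0}^g\bigl(\vol_k(G)-\vol_{k-1}(G)\bigr)\,T_1^k\,U^{p-k}.
\end{equation}

\begin{prop}\label{prop:face}
For $\lambda\in\Lambda(\beta)$ we have $\cC_{F,V}(\nabla_\lambda)=P_{G_\lambda}$.
\end{prop}

\begin{proof}
Let $G=G_\lambda$, and let $N=\C[\mu+\N G]$ be as in Lemma \ref{lem:models}. We bifilter $N$ as a quotient of $\C[\partial]$, and put $Q=\gr^F\cR_V(N)$ and $\cL=\cK'(\cR_V(N))$. The latter is a complex of graded $D[\theta]$-modules of finite type without $\theta$-torsion. As in \cite{SW}, we compare two Euler characteristics.

The complex $\gr^F\cL$ is the Koszul complex on $\C[x]\otimes Q$ of $g$ elements of bidegree $(1,0)$. Its homology is killed by $Ax\xi$, so it has codimension at least $n$ over $B$, by Lemma \ref{lem:dim}. The spectral sequence of the $F$-filtration is stationary by noetherianity, and converges to $\gr^FH(\cL)$. Since $\cC_n$ is additive and ignores shifts,
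\begin{equation}\label{eq:euler}
\sum_i(-1)^i\cC_n(\gr^FH_i(\cL))=\sum_i(-1)^i\cC_n(H_i(\gr^F\cL)).
\end{equation}

The complex $\cL/\theta\cL=\cK'(\gr^VN)$ has holonomic homology, and the kernel of $\theta$ on $H_i(\cL)$ is a quotient of $H_{i+1}(\cL/\theta\cL)$. So the $\theta$-torsion of $H_i(\cL)$ has dimension at most $n$ and does not contribute to (\ref{eq:euler}). Since $\cL/(\theta-1)\cL$ resolves $\nabla_\lambda$, the modules $H_i(\cL)$ with $i>0$ are $\theta$-torsion, and $H_0(\cL)$ modulo its torsion is a Rees module of $\nabla_\lambda$. Hence the left side of (\ref{eq:euler}) is $\cC_{F,V}(\nabla_\lambda)$.

The alternating sum of the $K$-polynomials of the $H_i(\gr^F\cL)$ is $(1-z_1)^gK(Q;z_1,z_2)$. For real $T_1,T_2>0$ and $z_i=e^{-\eta T_i}$, we therefore have
\[
\cC_{F,V}(\nabla_\lambda)=\lim_{\eta\to0^+}\eta^{-n}(1-z_1)^gK(Q;z_1,z_2).
\]
The bigrading of $\C[\xi,\theta]$ is positive, so $K(Q)$ is the numerator of the Hilbert series of $Q$. This gives
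\[
\frac{K(Q;z_1,z_2)}{(1-z_1)^{n-p+1}(1-z_2)(1-z_1z_2)^p}
=\sum_{f,v}\dim F_{f,v}(N)\,z_1^fz_2^v=\sum_{(f,v,a)\in\mathcal S}z_1^fz_2^v,
\]
where $\mathcal S$ is the semigroup generated by $(1,0,0)$, $(0,1,0)$ and the $(1,\chi_j,a_j)$, $j\in G$. It generates the lattice $\Z^2\times\Z G$, so it lies between the set of lattice points of the cone $\R_+\mathcal S$ and a translate of that set. Taking Riemann sums, we obtain
\[
\cC_{F,V}(\nabla_\lambda)=T_1^{g+n-p+1}\,T_2\,U^p\int_{\R_+\mathcal S}e^{-fT_1-vT_2},
\]
for the measure in which the lattice has covolume $1$.

The slice of the cone over $(f,v)$ consists of the points $\sum_{j\in G}u_ja_j$ with $u\geq0$, $\sum u_j\leq f$ and $\sum\chi_ju_j\leq v$. It is $v\Delta_G+(f-v)\Delta_{G\setminus J}$ if $0\leq v\leq f$, and $f\Delta_G$ if $0\leq f\leq v$. So the integral is
\[
\sum_{k=0}^g\frac{\vol_k(G)}{U^{k+1}T_1^{g-k+1}}+\frac{\vol_g(G)}{U^{g+1}T_2}.
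\]
Consequently
\[
\cC_{F,V}(\nabla_\lambda)=T_1^{n-p}\Bigl((U-T_1)\sum_{k=0}^g\vol_k(G)T_1^kU^{p-k-1}+\vol_g(G)T_1^{g+1}U^{p-g-1}\Bigr),
\]
which is (\ref{eq:PG}).
\end{proof}

In particular $P_G$ is a polynomial, so the terms with $k>p$ in (\ref{eq:PG}) vanish. Its coefficients are non-negative, because mixed volumes are monotone and $\Delta_{G\setminus J}\subset\Delta_G$.

\subsection{Decomposition along the faces}

\begin{prop}\label{prop:class}
There are integers $c(\lambda)$ such that
\[
[M_A(\beta)]=\sum_{\lambda\in\Lambda(\beta)}c(\lambda)\,[\nabla_\lambda].
\]
\end{prop}

\begin{proof}
Consider the $\Z^d$-graded holonomic modules $M$ on which $I_A$ acts locally nilpotently, and such that $E$ acts on $M_\alpha$ as $\beta-\alpha$ for all $\alpha$. This class contains $M_A(\beta)$ and the $\nabla_\lambda$, and is stable under finite direct sums and graded subquotients. The support of such an $M$ over $\C[\partial]$ is a union of varieties $V(I_G)$. We show by induction on this support that $[M]$ is a combination of the $[\nabla_\lambda]$.

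Let $G$ be maximal with $V(I_G)\subset\supp M$, and let $M'=M[1/\partial^G]$. This module is supported on $\operatorname{Spec}\C[\Z G]$, a smooth closed subvariety of $\{\partial^G\neq0\}$. By Kashiwara's equivalence (\cite{HTT}, Theorem 1.6.1), $M'$ is generated over $D[1/\partial^G]$ by its elements killed by $I_G$, and we may take them homogeneous.

Let $m\neq0$ be such an element, of degree $\mu$, and let $\lambda=\mu+\Z G$. Since $(E+\mu)m=\beta m$, the assignment $1\otimes t^\mu\mapsto m$ defines a non-zero map $\cH_0(\C\lambda)\to M'$. Lemma \ref{lem:qdeg} with $\Omega'=\emptyset$ then forces $\lambda\in\Lambda(\beta)$. By the simplicity in Lemma \ref{lem:models}, $M'$ is a finite direct sum of modules $\nabla_\lambda$. The kernel and cokernel of $M\to M'$ belong to our class and are supported in $\supp M\cap\{\partial^G=0\}$, so the induction hypothesis applies to them.
\end{proof}

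\section{Multidegree for arbitrary parameters}

\subsection{The formula}

We recall regular triangulations (see \cite{DRS}). Let $w\in\Q_{>0}^n$ be generic. Each point of $\R_+A$ has a unique expression $Ar$ with $r\in\R_+^n$ and $w\cdot r$ minimal. The supports of these vectors form a simplicial complex $\Sigma$, and every $r\geq0$ with $\supp r\in\Sigma$ is such a minimizer. The maximal simplices are the bases $\sigma$ for which the linear form $\ell$ with $\ell(a_j)=w_j$ on $\sigma$ satisfies $\ell(a_j)<w_j$ outside $\sigma$. The simplices contained in a face $G$ form a regular triangulation $\Sigma|_G$ of $G$. The Stanley--Reisner ring is
\[
\C[\Sigma]=\C[y_1,\dots,y_n]/(y^\sigma:\sigma\notin\Sigma),\qquad y^\sigma=\prod_{j\in\sigma}y_j.
\]
It is finite over the polynomial ring in the $d$ linear forms $Ay$.

For each face $G$, choose any regular triangulation $\Sigma^G$ of the images of the $a_j$, $j\notin G$, in $\R^d/\R G$. For a face $G'\supset G$, let $e(G,G')$ be the number of $\sigma\in\Sigma^G$ with $\R(G\cup\sigma)=\R G'$. In particular $e(G,G)=1$.

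\begin{definition}
For $\lambda\in\Lambda(\beta)$ and $G=G_\lambda$, let
\[
\fa_\lambda=\bigl(y^\sigma:\ \sigma\in\Sigma^G,\ \lambda\subset\N A+\Z(G\cup\sigma)\bigr)\subset\C[\Sigma^G].
\]
We regard $\fa_\lambda$ as a graded module over $\operatorname{Sym}(G^\perp)$, where a linear form $\ell$ vanishing on $G$ acts as $\sum_{j\notin G}\ell(a_j)y_j$. We denote by $m(\lambda)=\dim_\C\fa_\lambda/G^\perp\fa_\lambda$ its minimal number of generators.
\end{definition}

\begin{theo}\label{thm:main}
Let $A$, $\beta$ and $J$ be arbitrary. The unitriangular system
\begin{equation}\label{eq:system}
\sum_{G'\supset G_\lambda}e(G_\lambda,G')\,c(\lambda+\Z G')=m(\lambda),\qquad\lambda\in\Lambda(\beta),
\end{equation}
defines integers $c(\lambda)$ which do not depend on the triangulations. We have $c(\Z^d)=1$ and
\[
\cC_{F,V}(M_A(\beta);T_1,T_2)=\sum_{\lambda\in\Lambda(\beta)}c(\lambda)\,P_{G_\lambda}.
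\]
In particular, the multidegree along the origin is
\[
\sum_{\lambda\in\Lambda(\beta)}c(\lambda)\vol(G_\lambda)\,T_1^{\dim G_\lambda}\,(T_1+T_2)^{n-\dim G_\lambda}.
\]
\end{theo}

\subsection{Computation of the coefficients}

From now on $c(\lambda)$ denotes the integers of Proposition \ref{prop:class}. By Propositions \ref{prop:add} and \ref{prop:face}, it remains to show that they satisfy (\ref{eq:system}). We use a Gr\"obner deformation as in \cite{SST}, applied to $\C\Gamma_A$ instead of $S_A$. The degenerate module is of the kind used by L. Borisov and R. P. Horja \cite{BH}.

Let $\Sigma$ be the regular triangulation of $A$ given by a generic $w$. For $\mu\in\Gamma$, let $r(\mu)\in\Q_{\geq0}^n$ be the minimizer with $Ar(\mu)=\mu-\rho$, and let $\kappa(\mu)\in\Sigma$ be its support. After scaling $w$, we may assume that $w\in\Z^n$ and that all $w\cdot r(\mu)$ are integers. By (\ref{eq:face}), $\mu\in\Gamma_A$ if and only if $\mu\in\N A+\Z\kappa(\mu)$.

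For $\kappa=\kappa(\mu)$ let $\St\kappa=\{\sigma:\sigma\cup\kappa\in\Sigma\}$, and
\[
\fb_\mu=\bigl(y^\sigma:\ \sigma\in\St\kappa,\ \mu\in\N A+\Z(\kappa\cup\sigma)\bigr)\subset\C[\St\kappa].
\]
This is the tensor product of $\C[y_j:j\in\kappa]$ with an ideal in the Stanley--Reisner ring of the link of $\kappa$. We regard it as a finite module over the polynomial ring $\C[Ay]$, and denote by $\delta(\mu)$ the dimension of its fibre at the point $\beta-\rho\in\C^d$. Let $e_G(\mu)$ be the number of maximal simplices of $\Sigma|_G$ containing $\kappa(\mu)$.

\begin{prop}\label{prop:count}
For every $\mu\in\Gamma$,
\begin{equation}\label{eq:count}
\delta(\mu)=\sum_{\lambda\in\Lambda(\beta),\ \mu\in\lambda}c(\lambda)\,e_{G_\lambda}(\mu).
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega$ be $\Gamma_A$ or one of the sets $\Gamma\cap\lambda$, which include $\Gamma$ itself. Filter $N=\C\Omega$ by giving $t^\mu$ the order $w\cdot r(\mu)$, and let $\tilde N$ be the Rees module. If $\mu\in\Omega$ and $r_j(\mu)>1$, then $\mu-a_j\in\Omega$ and its order is smaller by $w_j$. So $\tilde N$ is generated by the finitely many elements with $r(\mu)\in[0,1]^n$.

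In $N^0=\tilde N/\theta\tilde N$ we have $\partial_jt^\mu=t^{\mu+a_j}$ if $\mu+a_j\in\Omega$ and $\kappa(\mu)\cup\{j\}\in\Sigma$, and $\partial_jt^\mu=0$ otherwise. Hence $N^0$ and $\cK(N^0)$ are $\Q^n$-graded, where $t^\mu$ has degree $r(\mu)$ and $\deg\partial_j=-\deg x_j$ is the $j$-th unit vector. The $w$-degree of an element of degree $\nu$ is $w\cdot\nu$.

\emph{Step 1: the graded pieces.}
The piece $L_\nu$ of degree $\nu$ of $D\otimes N^0$ has the basis $f_\mu=x^{r(\mu)-\nu}\otimes t^\mu$, where $\mu\in\Omega$ and $r(\mu)\in\nu+\N^n$. Let $y_j$ act on $L_\nu$ as left multiplication by $x_j\partial_j+\nu_j$. Then
\begin{equation}\label{eq:y}
(y_j-r_j(\mu))f_\mu=f_{\mu+a_j},\qquad b=\rho+Ay,
\end{equation}
where $f_{\mu+a_j}$ is to be read as $0$ if $\partial_jt^\mu=0$ in $N^0$. These formulas do not involve $\nu$. So the $\C[y]$-module $L_\nu$ is unchanged if we replace $\nu$ by the smallest non-negative vector in $\nu+\N^n$. It is zero unless that vector is $r(\mu)$ for some $\mu\in\Gamma$.

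Let $\nu=r(\mu)$ and $\kappa=\kappa(\mu)$, and suppose first that $\Omega=\Gamma$. The polynomials
\[
q_u=\prod_j\ \prod_{0\leq i<u_j}(y_j-\nu_j-i),\qquad u\in\N^n,
\]
form a basis of $\C[y]$. By (\ref{eq:y}), $q_uf_\mu=f_{\mu+Au}$ if $\supp u\in\St\kappa$, and $q_uf_\mu=0$ otherwise. If $\sigma$ is disjoint from $\kappa$, the $q_u$ with $\sigma\subset\supp u$ span the ideal $(y^\sigma)$. Therefore $L_\nu\simeq\C[\St\kappa]$. Selecting the basis vectors with $\mu+Au\in\Omega$, we find in the other cases
\begin{equation}\label{eq:pieces}
L_{r(\mu)}\simeq
\begin{cases}
\fb_\mu&\text{if }\Omega=\Gamma_A,\\
\C[\St\kappa]/(y_j:j\notin G_\lambda)&\text{if }\Omega=\Gamma\cap\lambda\text{ and }\mu\in\lambda,\\
0&\text{if }\Omega=\Gamma\cap\lambda\text{ and }\mu\notin\lambda.
\end{cases}
\end{equation}

\emph{Step 2: the eigenvalues determine the degree.}
By (\ref{eq:y}), $\cH_i(N^0)_\nu$ is the Koszul homology of $Ay-(\beta-\rho)$ on the finite $\C[\Sigma]$-module $L_\nu$. So it is finite dimensional, and each joint eigenvalue $\bar y$ of $y$ on it satisfies $\supp\bar y\in\Sigma$ and $A\bar y=\beta-\rho$. Then $A\pi(\bar y)=0$. As the columns in a simplex are independent, $\pi(\bar y)=0$.

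It follows that $\cH_i(N^0)_\nu$ is the sum of the generalized eigenspaces of $(x_1\partial_1,\dots,x_n\partial_n)$ in $\cH_i(N^0)$ whose eigenvalue $\vartheta$ satisfies $\pi(\vartheta)=-\nu$. In particular, a $D$-linear map of non-zero $w$-degree between graded subquotients of the modules $\cH_i(N^0)$ is zero.

\emph{Step 3: $\cH_0(\tilde N)$ has no $\theta$-torsion.}
Let $W$ be its $\theta$-torsion submodule. Then $W/\theta W$ embeds in $\cH_0(\tilde N)/\theta\cH_0(\tilde N)=\cH_0(N^0)$. The connecting map of the sequence $0\to\tilde N\xrightarrow{\theta}\tilde N\to N^0\to0$ has $w$-degree $-1$, and identifies the kernel of $\theta$ on $W$ with a quotient of $\cH_1(N^0)$.

Suppose that $W\neq0$. By noetherianity there is a largest $k\geq0$ with $\theta^kW\neq0$. Multiplication by $\theta^k$ then gives a non-zero $D$-linear map, of $w$-degree $k+1$, from $W/\theta W$ to that quotient. This contradicts Step 2. So $\cH_0(\tilde N)$ is a Rees module of $\cH_0(N)$, and $\gr^w\cH_0(N)=\cH_0(N^0)$.

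\emph{Step 4: counting.}
By Lemma \ref{lem:rees} and Proposition \ref{prop:class},
\[
[\gr^wM_A(\beta)]=\sum_\lambda c(\lambda)[\gr^w\nabla_\lambda].
\]
By Lemma \ref{lem:models} and Step 3, we may take for these graded modules the modules $\cH_0(N^0)$. By Step 2, the dimension of $\cH_0(N^0)_{r(\mu)}$ is the dimension of a sum of generalized eigenspaces, so it is additive over composition factors. It is also the dimension of the fibre of (\ref{eq:pieces}) at $\beta-\rho$, which in the first case is $\delta(\mu)$.

In the second case we have the Stanley--Reisner ring of a star in $\Sigma|_{G_\lambda}$, a triangulated ball or sphere. This ring is Cohen--Macaulay (\cite{Sta}, Chapter II), hence free of rank $e_{G_\lambda}(\mu)$ over the coordinate ring of $\C G_\lambda$. Since $\beta-\rho\in\C G_\lambda$, its fibre has dimension $e_{G_\lambda}(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
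Fix $\lambda$ and let $G=G_\lambda$. Choose $w$ generic, very small on $G$, and very close outside $G$ to weights defining $\Sigma^G$. Let $\kappa$ be a maximal simplex of $\Sigma|_G$. The description of the maximal simplices by strict inequalities shows that the link of $\kappa$ in $\Sigma$ is $\Sigma^G$.

Adding a large multiple of $\sum_{j\in\kappa}a_j$ to a point of $\lambda$, we get $\mu\in\Gamma\cap\lambda$ with $\kappa(\mu)=\kappa$. By (\ref{eq:face}),
\begin{equation}\label{eq:ba}
\fb_\mu=\C[y_j:j\in\kappa]\otimes\fa_\lambda.
\end{equation}
Since $\beta-\rho\in\C\kappa$, the equations $Ay=\beta-\rho$ eliminate the variables $y_j$, $j\in\kappa$, and leave the equations given by $G^\perp$. Thus $\delta(\mu)=m(\lambda)$.

If $\mu\in\lambda'\in\Lambda(\beta)$, then $\mu-\rho\in\R G_{\lambda'}$, so $G_{\lambda'}\supset G$. The cosets containing $\mu$ are therefore the $\lambda+\Z G'$ with $G'\supset G$, and $e_{G'}(\mu)=e(G,G')$. So (\ref{eq:count}) becomes (\ref{eq:system}). For $\lambda=\Z^d$ it reads $c(\Z^d)=1$. Along the origin $\Delta_{G\setminus J}=\{0\}$, so $\vol_k(G)=0$ for $k<\dim G$, which gives the last formula.
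\end{proof}

\subsection{The generic formula and niceness}

We record two facts. First, comparing monomials shows the following.
\begin{itemize}
\item[$(*)$] If $r(\mu)-r(\mu')\in\N^n$, then $\fb_\mu$ and $\fb_{\mu'}$ coincide after inverting the $y_j$ with $j\in\kappa(\mu)\setminus\kappa(\mu')$.
\end{itemize}
Second, let $\cB=\{\mu\in\Gamma:r(\mu)\in[0,1)^n\}$. For $G=G_\lambda$, counting the points of $\lambda$ in half-open parallelepipeds gives
\begin{equation}\label{eq:box}
\sum_{\mu\in\cB\cap\lambda}e_G(\mu)=\sum_{\sigma}[\Z G:\Z\sigma],
\end{equation}
where $\sigma$ runs through the maximal simplices of $\Sigma|_G$.

\begin{theo}\label{thm:generic}
For any $A$, $\beta$ and $J$, the following are equivalent:
\begin{enumerate}
\item $\cC_{F,V}(M_A(\beta))=P_A$;
\item $\rank M_A(\beta)=\vol(A)$;
\item $c(\lambda)=0$ for all $\lambda\neq\Z^d$.
\end{enumerate}
They hold for $\beta$ in a dense Zariski open set. In particular (\ref{eq:arc}) holds if and only if $\rank M_A(\beta)=\vol(A)$.
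\end{theo}

\begin{proof}
Theorem \ref{thm:main} gives $3\Rightarrow1$, and setting $T_2=0$ gives $1\Rightarrow2$. Assume 2. Take $w$ close to a multiple of $(1,\dots,1)$. Then the simplices $\Delta_\sigma$, $\sigma\in\Sigma|_G$, triangulate $\Delta_G$, so (\ref{eq:box}) equals $\vol(G)$. Summing (\ref{eq:count}) over $\cB$ and using Theorem \ref{thm:main} at $T_2=0$, we get
\[
\sum_{\mu\in\cB}\delta(\mu)=\sum_\lambda c(\lambda)\vol(G_\lambda)=\rank M_A(\beta)=\vol(A)=\sum_{\mu\in\cB}e_A(\mu).
\]
The ideal $\fb_\mu$ contains $y^\sigma$ for every maximal simplex $\sigma\supset\kappa(\mu)$, so its rank over $\C[Ay]$ is $e_A(\mu)$. Hence $\delta(\mu)\geq e_A(\mu)$, and equality must hold for all $\mu\in\cB$. These modules $\fb_\mu$ are therefore locally free near $\beta-\rho$.

Now let $\lambda\in\Lambda(\beta)$ and $G=G_\lambda$. Let $\kappa$ be a maximal simplex of $\Sigma|_G$, and take for $\Sigma^G$ its link, which is a regular triangulation of the quotient configuration. Choose $\mu\in\Gamma\cap\lambda$ with $\kappa(\mu)=\kappa$, and let $\mu'\in\cB$ be such that $r(\mu')$ is the fractional part of $r(\mu)$.

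As $\beta-\rho\in\C\kappa$, there is a point $\bar y$ with support exactly $\kappa$ such that $\fb_{\mu'}$ is locally free at $A\bar y$. By $(*)$, $\fb_\mu$ is Cohen--Macaulay of dimension $d$ at $\bar y$. By (\ref{eq:ba}), $\fa_\lambda$ is then Cohen--Macaulay of dimension $d-\dim G$, that is, free over $\operatorname{Sym}(G^\perp)$. So $m(\lambda)=e(G,A)$. Since this holds for every $\lambda$, (\ref{eq:system}) gives 3 by descending induction on $\dim G$.

Finally, $\Lambda(\beta)=\{\Z^d\}$ outside a countable union of hyperplanes. The rank is constant on a dense Zariski open set, since it is upper semicontinuous (\cite{MMW}, \cite{BGM}). So 2 holds on that set.
\end{proof}

We turn to the other conclusion of \cite{A1}, Theorem 5.2. Let $H(I_A)\subset\C[\partial,h]$ be the homogenization of $I_A$.

\begin{theo}\label{thm:nice}
Let $Y$ be the origin. For all $A$ and $\beta$, the module $M_A(\beta)$ has a nice good bifiltration. If $\C[\partial,h]/H(I_A)$ is Cohen--Macaulay, the quotient bifiltration is nice for all $\beta$.
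\end{theo}

\begin{proof}
The filtrations $F$ and $V$ coincide on $\C[\partial]$. So for the quotient bifiltration, $\bgr M_A(\beta)$ is a quotient of
\[
Q_0=(\C[x]\otimes\gr^FS_A)/(Ax\xi).
\]
By Lemma \ref{lem:dim}, $\dim Q_0\leq n$, and Proposition \ref{prop:nice} applies.

Under the additional hypothesis $\gr^FS_A$ is Cohen--Macaulay of dimension $d$, so the Koszul complex of $Ax\xi$ on $\C[x]\otimes\gr^FS_A$ resolves $Q_0$. Let $\cL=\cK(\cR_V(S_A))$. Since $\gr^F\cR_V(S_A)=(\gr^FS_A)[\theta]$, the complex $\gr^F\cL$ resolves $Q_0[\theta]$, and so $\gr^FH_0(\cL)=Q_0[\theta]$. Thus $\theta$ is injective on $\gr^FH_0(\cL)$, hence on $H_0(\cL)$. It follows that $H_0(\cL)=\cR_V(M_A(\beta))$, and that the quotient bifiltration is nice.
\end{proof}

\section{Examples and positivity}

Suppose that the image of $\R_+A$ in $\R^d/\R G_\lambda$ is a simplicial cone. We may then take for $\Sigma^{G_\lambda}$ a single simplex, and (\ref{eq:system}) becomes
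\begin{equation}\label{eq:simplicial}
\sum_{G'\supset G_\lambda}c(\lambda+\Z G')=\#\{\text{minimal faces }G'\supset G_\lambda\text{ with }\lambda\subset\N A+\Z G'\}.
\end{equation}
This applies whenever $G_\lambda$ has codimension at most $2$. It shows that $c(\lambda)=0$ in codimension $1$, and that $c(\lambda)\in\{0,1\}$ in codimension $2$.

\paragraph{Example 1.}
Let $d=2$ and let $A$ be pointed, with one-dimensional faces $G_1,G_2$. Then $\cC_{F,V}(M_A(\beta))=P_A+T_1^{n-p}U^p$ if
\[
\beta\in\bigl((\N A+\Z G_1)\cap(\N A+\Z G_2)\bigr)\setminus\N A,
\]
and $\cC_{F,V}(M_A(\beta))=P_A$ otherwise. For $A=\left(\begin{smallmatrix}1&1&1&1\\0&1&3&4\end{smallmatrix}\right)$ and $\beta=(1,2)$ we find $4T_1^2U^2+U^4$ along the origin, and $5T_1^4+4T_1^3T_2$ along $x_4=0$. These agree with the computer calculations in \cite{A1} and \cite{A2}.

\paragraph{Example 2.}
Let $A=(1\ \ 4\ \ 5)$ and let $Y$ be the origin. The multidegree is $5T_1U^2$ for every $\beta$. We show that the quotient bifiltration is not nice for $\beta\notin\{2,3,7\}$. So the change of bifiltration in Theorem \ref{thm:nice} cannot be avoided, even for generic parameters.

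The module $M=M_A(\beta)$ is the quotient of $\C[x]\otimes\C[t]$ by the $\C[x]$-span of
\[
R_a=(a-\beta)t^a+x_1t^{a+1}+4x_2t^{a+4}+5x_3t^{a+5},\qquad a\in\N.
\]
Let $l(a)$ be the least number of summands $1,4,5$ with sum $a$. Then $F_{f,k}M$ is spanned by the $x^ut^a$ with $l(a)\leq f$ and $l(a)-|u|\leq k$. We have $l(a)\leq2$ exactly when $a\leq10$ and $a\neq3,7$, and $l(11)=l(12)=3$. The relations $R_7$, $R_3$, $R_2$ show in turn that $t^7\in V_2M$, $t^3\in V_2M$ and $t^2\in V_1M$. So $t^2\in F_2M\cap V_1M$.

Suppose that $t^2\in F_{2,1}M$. Then some relation $\sum q_a(x)R_a$ involves only powers $t^a$ with $l(a)\leq2$, and its coefficient of $t^2$ is $1$ at $x=0$. The highest power of $t$ shows that $q_a=0$ for $a>5$. The coefficient of $t^7$ then gives $5x_3q_2+4x_2q_3=0$, so $q_2(0)=0$. But the coefficient of $t^2$ is $(2-\beta)q_2+x_1q_1$, which therefore vanishes at $x=0$. This is a contradiction.

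\paragraph{Example 3.}
Let
\[
A=\begin{pmatrix}2&3&0&0&1\\0&0&1&0&1\\0&0&0&1&1\end{pmatrix},\qquad\beta=(1,0,0).
\]
The same semigroup, with two more generators, appears in \cite{BF}, Section 4. The cone is $\R_+^3$ and $\vol(A)=7$. Each face $G$ carries the single coset $\beta+\Z G$. We have $\beta\in\N A+\Z G$ if and only if $G$ contains $\{1,2\}$ or $\{3,4\}$. So the right side of (\ref{eq:simplicial}) is $2$ for the faces $\emptyset$, $\{3\}$, $\{4\}$, and $1$ for the others. Hence $c=1$ for the faces $A$, $\{3\}$, $\{4\}$, while $c=-1$ for $\emptyset$ and $c=0$ otherwise:
\begin{equation}\label{eq:ex}
\cC_{F,V}(M_A(\beta))=P_A+P_{\{3\}}+P_{\{4\}}-P_\emptyset.
\end{equation}
Along the origin this is
\[
7T_1^3U^2+2T_1U^4-U^5=8T_1^5+17T_1^4T_2+9T_1^3T_2^2-2T_1^2T_2^3-3T_1T_2^4-T_2^5.
\]
The last three coefficients are negative, and their generic value is $0$. This answers Questions 3.2 and 3.3 of \cite{A2} in the negative.

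Semicontinuity also fails along the hyperplane $x_3=0$. There the coefficient of $T_1^4T_2$ in (\ref{eq:ex}) is $3+0+1-1=3$. For $\beta=(1,0,s)$ with $s\notin\Z$, only the faces containing $4$ carry a coset. The multidegree is then $P_A+P_{\{4\}}$, and the same coefficient is $4$.

\begin{theo}\label{thm:pos}
The coefficients of $\cC_{F,V}(M_A(\beta))$ are non-negative if $\rank M_A(\beta)=\vol(A)$, if $d\leq2$, or if $p\leq1$. For every $d\geq3$ and $p\geq2$ there are $A$, $\beta$ and $J$ for which some coefficient is negative.
\end{theo}

\begin{proof}
In the first two cases all $c(\lambda)$ are non-negative, and so are the coefficients of the $P_G$. The case $p=0$ is clear.

Let $J=\{j\}$. The multidegree is $(\rank M_A(\beta))T_1^n+\gamma\,T_1^{n-1}T_2$, with $\gamma=\sum c(\lambda)\vol_0(G_\lambda)$. Take $w_i$ close to $1$ for $i\neq j$, and $w_j$ very large. Then $\vol_0(G)$ is the part of the right side of (\ref{eq:box}) coming from the simplices which do not contain $j$. Let $\cB'$ be the set of $\mu\in\Gamma$ with $0<r_j(\mu)\leq1$ and $r_i(\mu)<1$ for $i\neq j$. Replacing $\cB$ by $\cB'$ in (\ref{eq:box}) gives the sum over the simplices which contain $j$. So (\ref{eq:count}) yields
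\[
\gamma=\sum_{\mu\in\cB}\delta(\mu)-\sum_{\mu\in\cB'}\delta(\mu).
\]
The map $\mu\mapsto\mu-a_j$ injects $\cB'\setminus\cB$ into $\cB\setminus\cB'$. It is thus enough to show $\delta(\mu-a_j)\geq\delta(\mu)$ for $\mu\in\cB'\setminus\cB$.

Since $j\in\kappa(\mu)$, the module $\fb_\mu$ is invariant under translation in $y_j$. So its fibre at $\beta-\rho+sa_j$ has dimension $\delta(\mu)$ for all $s\in\C$, and is supported in $\{y_j\neq0\}$ for all but finitely many $s$. For those $s$ it is, by $(*)$, a direct summand of the fibre of $\fb_{\mu-a_j}$ at the same point. The upper semicontinuity of fibre dimension gives the inequality at $s=0$.

For the last assertion, note that the coefficient of $T_1^{n-p}T_2^p$ is always $\sum c(\lambda)\vol_0(G_\lambda)$. In Example 3 with $J=\{3,4\}$ it is $0+0+0-1=-1$. To increase $p$, repeat the column $a_3$ and put the new index in $J$. To increase $d$, replace $A$ by $\left(\begin{smallmatrix}A&0\\0&1\end{smallmatrix}\right)$ and $\beta$ by $(\beta,\frac12)$, leaving the new index outside $J$. Each operation induces a bijection on $\Lambda(\beta)$ which preserves $c(\lambda)$ and $\vol_0(G_\lambda)$.
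\end{proof}

\end{document}
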